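\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\dot{\mathcal E}}
\newcommand{\p}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\loc}[1]{\|#1\|_{\rm loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Asymptotic completeness on the De Sitter Kerr metric]
{An elementary proof of asymptotic completeness for the Klein-Gordon
equation on the De Sitter Kerr metric}
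\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Georgescu,
G\'erard and H\"afner on asymptotic completeness for the Klein-Gordon
equation outside a slowly rotating De Sitter Kerr black hole. It uses one
multiplier and the Fourier transform in time, and needs no information on
resonances. The resulting bounds are uniform in the angular momentum of
the field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
For a field outside a black hole, \emph{asymptotic completeness} means that
each solution of finite energy splits at late times into free waves running
to the two ends of the exterior region. If the black hole is static, the
conserved energy is positive and selfadjoint methods apply, see Bachelot
\cite{Ba}. If it rotates, the conserved energy is indefinite. Because of
this \emph{superradiance}, even the boundedness of the evolution requires
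a proof.

H\"afner \cite{Ha} treated the non superradiant modes on the Kerr metric.
Georgescu, G\'erard and H\"afner \cite{GGH} included the superradiant ones
on the De Sitter Kerr metric, for small angular momentum $a$ of the black
hole and fixed angular momentum $n$ of the field. They continue weighted
resolvents meromorphically by the theorem of Mazzeo and Melrose \cite{MM}
and build a functional calculus for a non selfadjoint Hamiltonian. They
then remove its complex eigenvalues and singular points with the help of
Dyatlov's work \cite{Dy}, and handle the asymptotic Hamiltonians by the
Mourre theory of \cite{Ha}. Starting from their theorem, Millet \cite{Mi}
solved the Goursat problem at the horizons. Besset \cite{Be} obtained
an analogous theorem for charged fields.

A second line of work is based on energy currents. Dafermos and Rodnianski
\cite{DR} proved boundedness of a non degenerate energy on slowly rotating
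Kerr spacetimes, and indicated how to adapt the proof to the De Sitter Kerr
case. Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS2} constructed
a scattering theory for the wave equation on all subextremal Kerr
spacetimes, building on their decay theory \cite{DRS1}. Mavrogiannis
\cite{Ma} proved boundedness and Morawetz estimates on De Sitter Kerr under
a mode stability condition, which holds for small $a$. For mode stability
at large $a$, see Hintz \cite{Hi}.

In this paper we prove the main theorem of \cite{GGH} without using any of
these results. Besides basic Hilbert space and Fourier analysis, we assume
only that the Cauchy problem for a wave equation with smooth coefficients
is well posed, with finite speed of propagation. Let us describe the three
steps and their sources.
\begin{itemize}
\item[--] \emph{Boundedness.} We split the time frequencies at a small
multiple of $\jap n$. Low frequencies are not trapped, and high frequencies
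are not superradiant. This idea is due to Dafermos and Rodnianski \cite{DR},
and our multiplier is of Morawetz type \cite{Mo}. What we add is a short way
to carry it out in the energy space of \cite{GGH}. We observe that the
\emph{time correlation} of the energy production is a Lipschitz function
whose constant is $O(|a|\jap n)$ times the energy. This replaces the cut-off
equations and the red-shift estimates of \cite{DR}.
\item[--] \emph{Local decay.} Once the evolution is bounded, decay is needed
only for a dense set of solutions. We take those of bounded time frequency,
so that trapping never has to be analysed. Their decay follows from the same
multiplier, Carter's separation \cite{Ca} and Gronwall's lemma. The last
two are used much as for the bounded frequencies in \cite{DRS1}, and
Plancherel's theorem is used as in Kato's theory of smooth operators
\cite{Ka}.
\item[--] \emph{Scattering.} We apply Cook's method and integrate along the
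lines $x\pm t={\rm const}$. Angular derivatives are controlled by commuting
with Carter's operator, as in Andersson-Blue \cite{AB}.
\end{itemize}
We do not revisit the abstract two-ended theory of \cite{GGH}, which serves
there as the route to the De Sitter Kerr theorem.

\subsection{Results for the De Sitter Kerr metric}
Fix the black hole mass $M>0$, the cosmological constant $\Lambda>0$ with
$9\Lambda M^2<1$, and the mass $m\ge0$ of the field. Let $r_-<r_+$ be the
radii of the horizons and $x\in\R$ a Regge-Wheeler coordinate. On fields of
angular momentum $n$, after multiplication by a suitable function, the
equation $(\Box_g+m^2)\Phi=0$ takes the form
\begin{equation}\label{KG}
(\p_t-ik)^2\tilde u+h_0\tilde u=0\quad\text{in }L^2(\R\times S^2,dxd\omega).
\end{equation}
The coefficients are given in Sect.~\ref{sec2}. The homogeneous energy space
$\CE^n$ is the completion of the smooth compactly supported Cauchy data of
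angular momentum $n$, for the squared norm
$\|(\p_t-ik)\tilde u\|^2+(h_0\tilde u|\tilde u)$. We write $U(t)$ for the
evolution, which is $e^{it\dot H}$ in the notation of \cite{GGH}.

The comparison equations at the ends $x\to\pm\infty$ are
\begin{equation}\label{free}
L_\pm v:=(\p_t-i\ell_\pm)^2v-\p_x^2v=0,\qquad
\ell_\pm:=\lim_{x\to\pm\infty}k=-\frac{an}{r_\pm^2+a^2}.
\end{equation}
(The sign of $\ell_\pm$ is misprinted in \cite{GGH}, as noted in \cite{Mi}.)
Their evolutions $U_\pm(t)$ are unitary on the spaces $\CE^n_\pm$ defined in
the same way by $\|(\p_t-i\ell_\pm)v\|^2+\|\p_xv\|^2$. Let
$i_\pm\in C^\infty(\R)$ be equal to $1$ near $\pm\infty$ and to $0$ near
$\mp\infty$.

\begin{theorem}\label{main}
There is $a_0=a_0(M,\Lambda,m)>0$ with the following property. Let
$|a|<a_0$ and $n\in\Z$, with $n\neq0$ if $m=0$. Then:
\begin{enumerate}
\item[i)] $\|U(t)\|\le\sqrt2$ on $\CE^n$ for all $t\in\R$.
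\item[ii)] For $v$ in a dense subspace $\CD_\pm$ of $\CE^n_\pm$, the limit
\[
W_\pm v:=\lim_{t\to\infty}U(-t)\,i_\pm U_\pm(t)v
\]
exists in $\CE^n$. The map $W_\pm$ extends to an operator
$\CE^n_\pm\to\CE^n$ of norm at most $\sqrt2$.
\item[iii)] For every $\Psi\in\CE^n$, the limit
\[
\Omega_\pm\Psi:=\lim_{t\to\infty}U_\pm(-t)\,i_\pm U(t)\Psi
\]
exists in $\CE^n_\pm$, and $\|\Omega_\pm\|\le\sqrt2$.
\item[iv)] $W_+\Omega_++W_-\Omega_-=1$.
\end{enumerate}
The same statements hold for $t\to-\infty$.
\end{theorem}

Parts ii) and iii) contain \cite[Thm.~1.1]{GGH}, and i) contains
\cite[Thm.~11.1]{GGH} for the same values of $n$. (We use the numbering of
the May 2014 arXiv version.) For an identity like iv), see \cite{Mi}. The
constants in those papers may depend on $n$. Ours do not, so the theorem
also holds on the Hilbert sum of the spaces $\CE^n$ over all admitted $n$.

\subsection{Plan of the paper}
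\begin{itemize}
\item[--] Sect.~\ref{sec2} puts the equation in two convenient forms and
lists the properties of the coefficients that we use.
\item[--] Sect.~\ref{sec3} contains the multiplier estimate.
\item[--] In Sect.~\ref{sec4} we prove that the evolution is bounded.
\item[--] In Sect.~\ref{sec5} we prove local decay at bounded time frequency.
\item[--] In Sect.~\ref{sec6} we prove Thm.~\ref{main}, and also compare
with separable dynamics.
\end{itemize}
Reversing time amounts to changing $a$ into $-a$, so we only take limits as
$t\to+\infty$.

\section{The Klein-Gordon equation on the De Sitter Kerr spacetime}
\label{sec2}

\subsection{Notations}
\begin{itemize}
\item[--] $\CH:=\{u\in L^2(\R\times S^2,dxd\omega):\p_\varphi u=inu\}$ and
$\CD:=\CH\cap C_0^\infty$. The scalar product $(\cdot|\cdot)$ is antilinear
on the left. Integrals without a measure are taken with respect to
$dxd\omega$.
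\item[--] $\jap s:=(1+s^2)^{1/2}$ and $\nabla:=(\p_x,\nabla_{S^2})$. On
functions of $x$, a prime denotes $\p_x$.
\item[--] Up to the end of Sect.~\ref{sec4}, the constants $C$, and those
implicit in $\lesssim$ and $\simeq$, depend only on $M,\Lambda,m$. We
decrease $a_0$ finitely many times, in a way that depends only on these
parameters.
\item[--] If $F$ is a hermitian form, we write $F(\Psi):=F(\Psi,\Psi)$.
\end{itemize}

\subsection{Two forms of the equation}
In Boyer-Lindquist coordinates, set $R^2=r^2+a^2$,
$\rho^2=r^2+a^2\cos^2\theta$ and
\[
\Delta_r=\Big(1-\frac\Lambda3r^2\Big)R^2-2Mr,\qquad
\Delta_\theta=1+\frac\Lambda3a^2\cos^2\theta,\qquad
\lambda=1+\frac\Lambda3a^2 .
\]
For small $a$, the function $\Delta_r$ is positive between two simple
positive roots $r_\pm$, which depend smoothly on $a$. The operator
$\rho^2(\Box_g+m^2)$ is
\[
\frac{\lambda^2}{\Delta_r}(R^2\p_t+a\p_\varphi)^2-\p_r\Delta_r\p_r
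-\frac{\lambda^2(a\sin^2\theta\,\p_t+\p_\varphi)^2}{\Delta_\theta\sin^2\theta}
-\frac1{\sin\theta}\p_\theta\sin\theta\,\Delta_\theta\p_\theta+m^2\rho^2 .
\]
Define $x$ by $dx/dr=\lambda R^2/\Delta_r$, with $x=0$ at $r=(r_-+r_+)/2$,
and put
\[
\mu:=\frac{\Delta_r}{\lambda^2R^4},\qquad
P_0:=-\frac1{\sin\theta}\p_\theta\sin\theta\,\Delta_\theta\p_\theta
-\frac{\lambda^2}{\Delta_\theta\sin^2\theta}\p_\varphi^2,\qquad P:=P_0+1 .
\]
Since $\lambda-\Delta_\theta=\frac\Lambda3a^2\sin^2\theta$, the elliptic
operator $P$ has smooth coefficients on $S^2$. As quadratic forms,
$P\simeq1-\Delta_{S^2}$. On angular momentum $n$ we have $P\ge\jap n^2$.

Multiplying the equation by $\mu R$, we find that $u:=R\Phi$ solves $Lu=0$,
where
\begin{equation}\label{sep}
L=(\p_t-ik_0)^2-\p_x^2+V_0+\mu Q,
\end{equation}
\[
k_0=-\frac{an}{R^2},\quad V_0=\frac{R''}R+\mu(m^2r^2-1),\quad
Q=P+m^2a^2\cos^2\theta
-\frac{\lambda^2}{\Delta_\theta}\big(a^2\sin^2\theta\,\p_t^2+2ian\p_t\big).
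\]
The functions $k_0,V_0,\mu$ depend only on $x$. Hence Carter's operator $Q$
commutes with $L$. Collecting the time derivatives gives the second form,
\begin{equation}\label{ham}
L=\beta(\p_t-ik)^2+A,\qquad A=-\p_x^2+\mu P+V,
\end{equation}
\[
\beta=1-\frac{\lambda^2a^2\mu\sin^2\theta}{\Delta_\theta},\quad
k=\frac1\beta\Big(k_0+\frac{\lambda^2an\mu}{\Delta_\theta}\Big),\quad
V=\frac{R''}R+\mu(m^2\rho^2-1)+\beta k^2-k_0^2 .
\]
We use two norms, a global and a local one:
\[
\|u\|_1^2:=\|u'\|^2+\|\mu^{1/2}P^{1/2}u\|^2,\qquad
\loc u^2:=\|\mu^{1/2}u'\|^2+\|\mu^{1/2}P^{1/2}u\|^2 .
\]
Note that
\begin{equation}\label{gain}
\jap n\|\mu^{1/2}u\|\le\loc u\lesssim\|u\|_1 .
\end{equation}

\begin{lemma}\label{coeff}
There are $\kappa,x_0>0$ such that, for small $a$ and for $n$ as in
Thm.~\ref{main}:
\begin{gather}
\mu\lesssim e^{-\kappa|x|},\quad\mu(0)\gtrsim1,\quad|\mu'|\lesssim\mu,\quad
-\sgn(x)\mu'\ge\kappa\mu\ \text{ for }|x|\ge x_0;\tag{P1}\label{P1}\\
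\begin{gathered}
|k|+|k_0|\lesssim|an|,\qquad|\nabla k|+|k_0'|\lesssim|an|\mu,\\
|k-\ell_\pm|+|k_0-\ell_\pm|\lesssim|an|\mu\ \text{ for }\pm x\ge0;
\end{gathered}\tag{P2}\label{P2}\\
|\beta-1|+|\nabla\beta|\lesssim a^2\mu,\quad
|V|+|V'|\lesssim(1+a^2n^2)\mu,\quad|V_0|\lesssim\mu;\tag{P3}\label{P3}\\
(Au|u)\simeq\|u\|_1^2\quad\text{for }u\in\CD.\tag{P4}\label{P4}
\end{gather}
\end{lemma}

\begin{proof}
We have $\mu\simeq(r-r_-)(r_+-r)$ and $\p_x=\lambda R^2\mu\,\p_r$. Thus
$\mu'/\mu=\lambda R^2\p_r\mu$ is bounded, and it has the sign $\mp$ at
$r_\pm$. This gives \eqref{P1}. Each of
\[
\frac{k_0}{an},\quad\frac{k-k_0}{an\mu},\quad\frac{\beta-1}{a^2\mu},\quad
\frac{\beta k^2-k_0^2}{a^2n^2\mu},\quad\frac{R'}\mu,\quad\frac{R''}\mu
\]
is a smooth function on $[r_-,r_+]\times S^2$, independent of $n$, with
bounds uniform in $a$. This gives \eqref{P2} and \eqref{P3}. Finally, an
integration by parts yields
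\[
(Au|u)=\|u'-R'u/R\|^2+\big(\mu(P_0+m^2\rho^2)u\big|u\big)
+O(a^2n^2)\|\mu^{1/2}u\|^2 .
\]
Since $P_0\ge n^2$, and $n\ne0$ or $m>0$, we have $P_0+m^2\rho^2\simeq P$.
For small $a$ the second term therefore absorbs the third. It also controls
$\|R'u/R\|^2$, and \eqref{P4} follows.
\end{proof}

By \eqref{P1}, $\mu\gtrsim1$ on any fixed compact set. In particular, the
last bound in \eqref{P2} extends to any fixed half line $\pm x\ge-c$.

\subsection{Energy spaces}\label{spaces}
We write $\vec u(t):=(u(t),\p_tu(t))$ for the Cauchy data of a function $u$.
To data $\Psi=(u,\dot u)$ we associate the momentum $\xi:=\dot u-iku$ and the
energy
\[
\|\Psi\|^2=E(\Psi):=(\beta\xi|\xi)+(Au|u)\simeq\|\xi\|^2+\|u\|_1^2 .
\]
Let $\CE$ be the completion of $\CD\times\CD$ for this norm. A solution of
$Lu=0$ with data in $\CD\times\CD$ will be called \emph{regular}. It is
smooth, and its support is compact on bounded time intervals.

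The unknown of \cite{GGH} is, up to a constant, $\tilde u=\beta^{1/2}u$. It
solves \eqref{KG} with $h_0=\beta^{-1/2}A\beta^{-1/2}$, and multiplication by
$\beta^{1/2}$ is unitary from $\CE$ to $\CE^n$. We work with $u$ and drop the
index $n$. In Thm.~\ref{main} the cut-off $i_\pm$ then becomes
\[
j_\pm:=\beta^si_\pm,
\]
with $s=-\frac12$ in ii) and $s=\frac12$ in iii).

\section{A multiplier estimate}\label{sec3}
In this section we construct a bounded observable whose time derivative is
positive, up to a local term in $\xi$. Because that term is allowed, the
trapped geodesics play no role.

\begin{proposition}\label{mult}
For small $a$ there are an operator $X$ and hermitian forms $Y,K$ in
$(u,\xi)$ such that $\|Xu\|\lesssim\|u\|_1$, $|Y(\Psi)|\lesssim E(\Psi)$, and:
\begin{enumerate}
\item[i)] if $u$ is smooth, of angular momentum $n$, and compactly supported
on bounded time intervals, then
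\[
\frac d{dt}Y(\vec u)=K(\vec u)-\re(Lu|Xu);
\]
\item[ii)] $\loc u^2\le C_1\big(K(\Psi)+\|\mu^{1/2}\xi\|^2\big)$ for all
$\Psi\in\CD\times\CD$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b\ge1$, $c>0$ and a real $\zeta\in C_0^\infty(\R)$ be parameters, to be
chosen below. Put
\[
y:=b\arctan(x/b),\quad w:=y'=(1+x^2/b^2)^{-1},\quad
X:=2y\p_x+c\zeta^2,\quad Y:=-\re(\beta\xi|Xu).
\]
The bounds on $X$ and $Y$ are clear. We have $\beta(\p_t-ik)\xi=Lu-Au$ and
$(\p_t-ik)Xu=X\xi+2iyk'u$. Integrating by parts, we obtain i) with
$K=K_1+cK_2$, where
\begin{align*}
K_1&=\int w|u'|^2-(y\mu)'|P^{1/2}u|^2-(yV)'|u|^2+(\beta y)'|\xi|^2
-2\re(i\beta yk'\,\bar\xi u),\\
K_2&=(A\zeta u|\zeta u)-\|\zeta'u\|^2-\int\beta\zeta^2|\xi|^2 .
\end{align*}

We need the following Hardy inequality, with $C_0$ independent of $b$:
\begin{equation}\label{hardy}
\int w\jap x^{-2}|u|^2\le C_0\Big(\int w|u'|^2+\int_{|x|\le1}\mu|u|^2\Big).
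\end{equation}
To prove it, fix $\omega$ and set $I=\int_0^\infty w(1+x)^{-2}|u|^2dx$. Since
$w(1+x)^{-2}\le-(w/(1+x))'$, an integration by parts gives
$I\le|u(0)|^2+2I^{1/2}(\int_0^\infty w|u'|^2dx)^{1/2}$. Now use
$|u(0)|^2\lesssim\int_0^1(|u|^2+|u'|^2)dx$, and argue in the same way on
$x\le0$.

\emph{The term $K_1$.} We use \eqref{P2}, \eqref{P3}, $n^2\le P$,
$|y|\le\min(|x|,2b)$ and
$|k'\xi u|\lesssim\mu(|\xi|^2+a^2n^2|u|^2)$. With $C$ independent of $b$,
they give
\[
K_1\ge\int w|u'|^2+\big[-(y\mu)'-Ca^2(1+|y|)\mu\big]|P^{1/2}u|^2
-C\jap x\mu|u|^2-Cb\mu|\xi|^2 .
\]
Take $a$ so small that $Ca^2\le\kappa/2$. Let $b\ge x_1\ge\max(x_0,1)$. For
$|x|\ge x_1$ we have $|y|\ge\pi x_1/4$ and
$-(y\mu)'\ge(\kappa|y|-1)\mu$. Also $w\ge\jap x^{-2}$. We can therefore fix
$x_1$, independently of $b$, such that for $|x|\ge x_1$ the square bracket is
at least $\mu$ and $C\jap x\mu\le(2C_0)^{-1}w\jap x^{-2}$. By \eqref{hardy},
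\[
K_1\ge\frac12\int w|u'|^2+\int\mu|P^{1/2}u|^2
-C_2\int_{|x|\le x_1}\mu|P^{1/2}u|^2-Cb\|\mu^{1/2}\xi\|^2,
\]
where $C_2$ is independent of $b$.

\emph{The term $K_2$.} By \eqref{P4} we can fix $c$ such that
$c(A\zeta u|\zeta u)\ge C_2\int_{|x|\le x_1}\mu|P^{1/2}u|^2$ whenever
$\zeta=1$ on $[-x_1,x_1]$. Since $\jap x^{-1}$ is not integrable, there is
such a $\zeta$ with $|\zeta'|^2\le(8cC_0)^{-1}\jap x^{-2}$. Finally fix $b$
with $\supp\zeta\subset[-b,b]$. Then $w\ge\frac12$ on $\supp\zeta$, and
\eqref{hardy} gives
$c\|\zeta'u\|^2\le\frac14\int(w|u'|^2+\mu|u|^2)$. Altogether
\[
K\ge\frac14\int w|u'|^2+\frac34\int\mu|P^{1/2}u|^2-C\|\mu^{1/2}\xi\|^2 .
\]
Since $w\gtrsim\mu$, this proves ii).
\end{proof}

We now fix the threshold between low and high frequencies:
\[
\nu:=\epsilon\jap n,\qquad\epsilon:=(16C_1)^{-1/2}.
\]
By \eqref{P2} we may decrease $a_0$, independently of $n$, so that
\begin{equation}\label{ksmall}
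|k|\le\nu/2,\qquad|k_0|\le\nu/2 .
\end{equation}

\begin{corollary}\label{low}
If $\xi=i\vartheta u+g$, where $\vartheta$ is a function with
$|\vartheta|\le2\nu$, then
$\loc u^2\lesssim K(\Psi)+\|\mu^{1/2}g\|^2$.
\end{corollary}

\begin{proof}
By \eqref{gain},
$\|\mu^{1/2}\xi\|^2\le8\epsilon^2\loc u^2+2\|\mu^{1/2}g\|^2$. The first term
is absorbed in Prop.~\ref{mult} ii).
\end{proof}

\section{Boundedness of the evolution}\label{sec4}
This section is devoted to the following theorem. It shows that $U(t)$
extends to a strongly continuous group on $\CE$ which satisfies
Thm.~\ref{main} i).

\begin{theorem}\label{bounded}
For small $a$, every regular solution satisfies
$E(\vec u(t))\le2E(\vec u(s))$ for all $s,t\in\R$.
\end{theorem}

Replacing $u$ by $e^{-i\ell_-t}u$ multiplies the pair $(u,\xi)$ by a phase
and subtracts $\ell_-$ from $k$ and $\ell_\pm$. It does not affect $E$, $Y$
or $K$. \emph{In this section we therefore assume $\ell_-=0$.} The bounds on
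$k$ in \eqref{P2} remain valid, and $|k|\le\nu$.

\subsection{The energy production}
Set
\[
B(\Psi_1,\Psi_2):=i\big[(Au_1|ku_2)-(ku_1|Au_2)\big].
\]
This hermitian form does not change if a real constant is added to $k$.

\begin{lemma}\label{prod}
Let $\Psi,\Psi_1,\Psi_2$ be the Cauchy data at time $t$ of regular solutions.
\begin{enumerate}
\item[i)] $\frac d{dt}E(\Psi)=B(\Psi)$, and
$|B(\Psi_1,\Psi_2)|\lesssim|a|\loc{u_1}\loc{u_2}$.
\item[ii)] $B(\Psi_1,\p_t\Psi_2)=\frac d{dt}G(\Psi_1,\Psi_2)$, for a
sesquilinear form $G$ such that
$|G(\Psi_1,\Psi_2)|\lesssim|an|\,\|\Psi_1\|\|\Psi_2\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation reads
\begin{equation}\label{system}
\p_tu=iku+\xi,\qquad\p_t\xi=ik\xi-\beta^{-1}Au .
\end{equation}
Hence $\frac d{dt}E=2\re(Au|iku)=B(\Psi)$. Integrating by parts,
\[
-iB(\Psi_1,\Psi_2)=\int k'(\bar u_1'u_2-\bar u_1u_2')
+\mu\Delta_\theta(\p_\theta k)(u_2\p_\theta\bar u_1-\bar u_1\p_\theta u_2).
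\]
Now i) follows from \eqref{P2} and \eqref{gain}.

Let $q:=k-\ell_+$, and consider the weighted charge
$Z(\Psi_1,\Psi_2):=i[(qu_1|\beta\xi_2)-(\beta\xi_1|qu_2)]$. By
\eqref{system}, $\frac d{dt}Z=B$. Since $\p_tu_2$ is also a regular solution,
the identity in ii) holds with
\[
G(\Psi_1,\Psi_2):=Z(\Psi_1,\p_t\Psi_2)
=i\big[(qu_1|i\beta k\xi_2-Au_2)-(\beta\xi_1|q\xi_2+iqku_2)\big].
\]
We have $|q|\lesssim|an|$ and
$|(qu_1|Au_2)|\lesssim\|qu_1\|_1\|u_2\|_1\lesssim|an|\|u_1\|_1\|u_2\|_1$.
The two remaining terms contain the product $qk$. As $q$ vanishes at
$+\infty$ and $k$ at $-\infty$, \eqref{P2} gives
$|qk|\lesssim a^2n^2\mu$. Thus $\|qku_j\|\lesssim|an|\|u_j\|_1$ by
\eqref{gain}.
\end{proof}

\subsection{Time correlations}
Fix a regular solution, $\Psi(t)=\vec u(t)$, and $T>0$. Set
\[
S:=\max_{0\le t\le T}E(\Psi(t)),\qquad
\hat\Psi(\tau):=\int_0^Te^{-i\tau t}\Psi(t)dt\in\CD\times\CD .
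\]
The \emph{correlation} of a hermitian form $F$ is the function
\[
c_F(s):=\int_0^{T-s}F(\Psi(t),\Psi(t+s))dt\quad(0\le s\le T),
\]
extended by $c_F(s)=0$ for $s\ge T$ and by $c_F(-s)=\overline{c_F(s)}$. By
Fubini's theorem, $F(\hat\Psi(\tau))=\int e^{-i\tau s}c_F(s)ds$.

Fix $\chi\in C_0^\infty(]-1,1[)$ with $0\le\chi\le1$ and $\chi(0)=1$. Let
$\varrho(s):=\frac1{2\pi}\int e^{-i\tau s}\chi(\tau)d\tau$, so that
$\int\varrho(s)ds=1$. The \emph{low frequency average} of $F$ is
\begin{equation}\label{av}
\Av(F):=\frac1{2\pi}\int\chi(\tau/\nu)F(\hat\Psi(\tau))d\tau
=\int\nu\varrho(\nu s)c_F(s)ds .
\end{equation}
By Lemma~\ref{prod} i), $E(\Psi(T))-E(\Psi(0))=c_B(0)$. We estimate
$c_B(0)-\Av(B)$ and $\Av(B)$ separately.

\subsection{High frequency analysis}
\begin{lemma}\label{hf}
$|c_B(0)-\Av(B)|\lesssim|a|S$.
\end{lemma}

\begin{proof}
For $0<s<T$, apply Lemma~\ref{prod} ii) to the solutions $u(t)$ and $u(t+s)$.
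This gives
\[
\frac{dc_B}{ds}(s)=-B(\Psi(T-s),\Psi(T))
+\Big[G(\Psi(t),\Psi(t+s))\Big]_{t=0}^{t=T-s}.
\]
All the times that appear lie in $[0,T]$, so the right hand side is
$O(|a|\jap nS)$. Since $c_B$ is continuous on $\R$, we get
$|c_B(s)-c_B(0)|\lesssim|a|\jap nS|s|$ for all $s$. By \eqref{av},
\[
|c_B(0)-\Av(B)|\lesssim|a|\jap nS\,\nu^{-1}\int|s\varrho(s)|ds
\lesssim|a|S .\qedhere
\]
\end{proof}

\subsection{Low frequency analysis}
\begin{lemma}\label{lf}
$|\Av(B)|\lesssim|a|S$.
\end{lemma}

\begin{proof}
Polarizing Prop.~\ref{mult} i), we find
$c_K(s)=[Y(\Psi(t),\Psi(t+s))]_{t=0}^{t=T-s}$ for $0\le s\le T$. Hence
$|c_K|\lesssim S$, and $|\Av(K)|\lesssim S$ by \eqref{av}. An integration by
parts in $t$ gives
\[
\hat\xi(\tau)=i(\tau-k)\hat u(\tau)+g(\tau),\qquad
g(\tau):=e^{-i\tau T}u(T)-u(0).
\]
By \eqref{gain}, $\|\mu^{1/2}g(\tau)\|^2\lesssim\jap n^{-2}S$. For
$|\tau|\le\nu$, Corollary~\ref{low} therefore yields
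\[
\loc{\hat u(\tau)}^2\lesssim K(\hat\Psi(\tau))+\jap n^{-2}S .
\]
Together with Lemma~\ref{prod} i), this gives
\[
|\Av(B)|\lesssim|a|\int\chi(\tau/\nu)\loc{\hat u(\tau)}^2d\tau
\lesssim|a|\big(\Av(K)+\nu\jap n^{-2}S\big)\lesssim|a|S .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{bounded}]
By the two lemmas and invariance under time translations,
\[
|E(\vec u(t_2))-E(\vec u(t_1))|\le C|a|\max_{[t_1,t_2]}E(\vec u)
\quad\text{for all }t_1<t_2 .
\]
On a given compact interval, take for $t_1,t_2$, in the appropriate order,
points where $E$ attains its maximum and its minimum. Then
$\max E-\min E\le C|a|\max E$. It suffices to take $Ca_0\le\frac12$.
\end{proof}

\section{Propagation estimates}\label{sec5}
In this section we prove integrated local decay for solutions of bounded
time frequency. From now on $a$ and $n$ are fixed, and constants may depend
on them.

\subsection{An estimate at real frequencies}
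For $\tau\in\R$ define $p(\tau)$ by
$L(e^{i\tau t}\psi)=e^{i\tau t}p(\tau)\psi$. By \eqref{sep},
\[
p(\tau)=-\p_x^2-(\tau-k_0)^2+V_0+\mu Q(\tau).
\]
Here $Q(\tau)$ is selfadjoint on the sphere. The difference $Q(\tau)-P$ is
bounded, locally uniformly in $\tau$.

\begin{proposition}\label{stat}
For each $\tau_0>0$ there is $C$ such that
\[
\loc\psi^2\le C\|p(\tau)\psi\|\,\|\psi\|_1,\qquad
\psi\in\CD,\ |\tau|\le\tau_0 .
\]
\end{proposition}

\begin{proof}
Let $D:=\|p(\tau)\psi\|\|\psi\|_1$. Apply Prop.~\ref{mult} i) to
$u=e^{i\tau t}\psi$. Then $\xi=i(\tau-k)u$ and $Y(\vec u)$ is constant, so
$K(\vec u)=\re(p(\tau)\psi|X\psi)\lesssim D$. If $|\tau|\le\nu$, we conclude
by Corollary~\ref{low}.

Let now $\nu\le|\tau|\le\tau_0$. Prop.~\ref{mult} ii) gives
\begin{equation}\label{mod}
\loc\psi^2\lesssim D+\|\mu^{1/2}\psi\|^2 .
\end{equation}
Let $\Pi$ be the spectral projection of $Q(\tau)$ onto $]-\infty,\gamma]$,
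where $\gamma>0$. Since $0\le Q(\tau)+C\lesssim P$, we have
$\|\mu^{1/2}(1-\Pi)\psi\|^2\lesssim\gamma^{-1}\loc\psi^2$. We fix $\gamma$ so
large that this term is absorbed in \eqref{mod}. It remains to show that
$\|\mu^{1/2}\psi_\gamma\|^2\lesssim D$, where $\psi_\gamma:=\Pi\psi$.

We have
\[
\psi_\gamma''+(\tau-k_0)^2\psi_\gamma
=(V_0+\mu Q(\tau))\psi_\gamma-\Pi p(\tau)\psi ,
\]
and $Q(\tau)\Pi$ is bounded. By \eqref{ksmall}, $|\tau-k_0|\ge\nu/2$. In view
of \eqref{P2} and \eqref{P3}, the function
$e(x):=\|\psi_\gamma'(x)\|_{S^2}^2+(\tau-k_0(x))^2\|\psi_\gamma(x)\|_{S^2}^2$
satisfies
\[
e'\le C\mu e+2\|(p(\tau)\psi)(x)\|_{S^2}\|\psi'(x)\|_{S^2}.
\]
It has compact support, and $\mu$ is integrable. Gronwall's lemma gives
$\sup e\lesssim D$, and therefore
$\|\mu^{1/2}\psi_\gamma\|^2\lesssim\int\mu e\,dx\lesssim D$.
\end{proof}

\subsection{Local decay}
Below, $*$ denotes convolution in $t$.

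\begin{proposition}\label{decay}
Let $u$ be a regular solution, and let $\phi\in\mathcal S(\R)$ have compactly
supported Fourier transform. Then
$\int_\R\loc{(\phi*u)(t)}^2dt<\infty$.
\end{proposition}

\begin{proof}
Constants in this proof depend on $u$ and $\phi$. By Thm.~\ref{bounded},
$\|\xi(t)\|$ and $\|u(t)\|_1$ are bounded. Since
$\p_t(e^{-ikt}u)=e^{-ikt}\xi$, we also have $\|u(t)\|\lesssim\jap t$.

Let $\eta\in C_0^\infty(\R)$ be equal to $1$ near $0$. For $T\ge1$ put
$u_T(t):=\eta(t/T)u(t)$. This function is compactly supported in spacetime,
and
\[
Lu_T=\beta\big(2T^{-1}\dot\eta(t/T)\xi+T^{-2}\ddot\eta(t/T)u\big).
\]
Hence $\int\|Lu_T\|^2dt\lesssim T^{-1}$ and $\int\|u_T\|_1^2dt\lesssim T$.
The Fourier transform in time of $Lu_T$ is $p(\tau)\hat u_T(\tau)$. By
Plancherel's theorem and Prop.~\ref{stat},
\[
\int\loc{\phi*u_T}^2dt
\lesssim\int\|p(\tau)\hat u_T(\tau)\|\,\|\hat u_T(\tau)\|_1d\tau
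\lesssim T^{-1/2}T^{1/2}=1 .
\]
For each $t$, dominated convergence gives
$\|\phi*(u_T-u)(t)\|_1\to0$ as $T\to\infty$. Fatou's lemma completes the
proof.
\end{proof}

\section{Asymptotic completeness}\label{sec6}
In this section we construct the solutions that are asymptotic to compactly
supported outgoing waves, and show that they are dense. The theorem follows
from these two facts.

\subsection{Outgoing solutions}
By \eqref{sep}, \eqref{P2} and \eqref{P3},
\begin{equation}\label{diff}
|(L-L_\pm)v|\lesssim\mu\big(|v|+|\p_tv|+|Qv|\big)\quad\text{on }\pm x\ge-1 .
\end{equation}
For $f=(f_+,f_-)\in\CD\times\CD$ we put
\[
v_f^\pm(t,x):=e^{i\ell_\pm t}f_\pm(x\mp t),\qquad v_f:=v_f^++v_f^-,\qquad
N(f):=2\|f_+'\|^2+2\|f_-'\|^2 .
\]

\begin{proposition}\label{cook}
The limit $Wf:=\lim_{t\to\infty}U(-t)\vec v_f(t)$ exists in $\CE$, and
\[
\|U(t)Wf-\vec v_f(t)\|\to0,\qquad\tfrac12N(f)\le E(Wf)\le2N(f).
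\]
\end{proposition}

\begin{proof}
We have $L_\pm v_f^\pm=0$, and $\mu=O(e^{-\kappa t})$ on the support of
$v_f(t)$. By \eqref{diff}, $\|Lv_f(t)\|=O(e^{-\kappa t})$. Since $U$ is
bounded,
\[
\frac d{dt}U(-t)\vec v_f(t)=U(-t)\big(0,\beta^{-1}Lv_f(t)\big)
\]
is integrable at $+\infty$. This gives the existence of $Wf$ and the first
assertion. The second follows from Thm.~\ref{bounded}, because
$E(\vec v_f(t))\to N(f)$ by \eqref{P2} and \eqref{P3}.
\end{proof}

\begin{proposition}\label{dense}
The vectors $Wf$, $f\in\CD\times\CD$, are dense in $\CE$.
\end{proposition}

\begin{proof}
Let $u^0$ be a regular solution, $\phi$ as in Prop.~\ref{decay}, and
$u:=\phi*u^0$. Then $Lu=0$ and $\vec u(t)=U(t)\Psi$, where
$\Psi=\int\phi(s)U(-s)\vec u^{\,0}(0)ds$. Letting $\phi$ run through an
approximate identity, we see that such vectors $\Psi$ are dense in $\CE$. It
is enough to approximate them.

Since $\p_t$ and $Q$ commute with $L$, the functions $\p_tu^0$ and $Qu^0$ are
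regular solutions too. By Prop.~\ref{decay},
\begin{equation}\label{three}
\loc u,\ \loc{\p_tu},\ \loc{Qu}\in L^2(\R_t).
\end{equation}
The first two of these properties imply that $\loc{u(t)}\to0$.

Write $1=\chi_+(x)+\chi_-(x)$, with $\chi_\pm$ smooth and supported in
$\pm x\ge-1$. Set $z_\pm:=e^{-i\ell_\pm t}\chi_\pm u$. Then
\[
g_\pm:=(\p_t^2-\p_x^2)z_\pm
=e^{-i\ell_\pm t}\big(\chi_\pm(L_\pm-L)u-2\chi_\pm'u'-\chi_\pm''u\big).
\]
As $\jap x\mu\lesssim\mu^{1/2}$, \eqref{diff} and \eqref{three} give
$\int\|\jap xg_\pm(t)\|^2dt<\infty$.

Consider $z_+$. For $\sigma=\pm1$ let
$z^\sigma(t,x):=\big((\p_t-\sigma\p_x)z_+\big)(t,x+\sigma t)$. This is a
continuous function of $t$ with values in $\CH$, and
$\p_tz^\sigma=g_+(t,x+\sigma t)$. By the Cauchy-Schwarz inequality and
$\int_\R\jap{x+\sigma t}^{-2}dt=\pi$,
\[
\|z^\sigma(t_2)-z^\sigma(t_1)\|^2\le\pi\int_{t_1}^{t_2}\|\jap xg_+(t)\|^2dt .
\]
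So $z^\sigma(t)$ converges in $\CH$ as $t\to\infty$. For $\sigma=-1$ the
limit is zero, because $z^{-1}(t)$ is supported in $x\ge t-1$. The same
argument applies to $z_-$, with the roles of $\sigma=\pm1$ exchanged. We
obtain $d_\pm\in\CH$ such that
\begin{equation}\label{rad}
\p_xz_\pm(t)=d_\pm(\cdot\mp t)+o(1),\qquad
\p_tz_\pm(t)=\mp d_\pm(\cdot\mp t)+o(1)\quad\text{in }\CH .
\end{equation}

Let $f\in\CD\times\CD$ and $\delta_\pm:=\chi_\pm u-v_f^\pm$. For large $t$
this function is supported in $\pm x\ge-1$, so by \eqref{P2} and \eqref{P4}
\[
\|\vec\delta_\pm\|\lesssim\|\delta_\pm'\|+\|(\p_t-i\ell_\pm)\delta_\pm\|
+\|\mu^{1/2}P^{1/2}\delta_\pm\| .
\]
The last term tends to $0$. By \eqref{rad}, each of the first two tends to
$\|d_\pm-f_\pm'\|$. Using Thm.~\ref{bounded} and Prop.~\ref{cook}, we find
\[
\|\Psi-Wf\|\le\sqrt2\,\limsup_{t\to\infty}\|\vec u(t)-\vec v_f(t)\|
\lesssim\|d_+-f_+'\|+\|d_--f_-'\| .
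\]
The right hand side can be made arbitrarily small. Indeed $\p_x\CD$ is dense
in $\CH$, since an element of $\CH$ orthogonal to it is independent of $x$,
hence zero.
\end{proof}

\subsection{Proof of Thm.~\ref{main}}
Part i) is Thm.~\ref{bounded}. Let $j_\pm=\beta^si_\pm$ be as in
Subsect.~\ref{spaces}. We have $|j_\pm'|\lesssim\mu$ and
$|j_\pm(k-\ell_\pm)|\lesssim|an|\mu$, with constants independent of $n$. By
\eqref{gain}, $j_\pm$ is bounded from $\CE$ to $\CE_\pm$, uniformly in $n$.
Moreover, for large $t$ we have
$j_\pm v_f-v_f^\pm=(\beta^s-1)v_f^\pm$. Hence, by \eqref{P3},
\begin{equation}\label{cut}
j_\pm\vec v_f(t)-\vec v_f^{\,\pm}(t)\to0\quad\text{in $\CE$ and in $\CE_\pm$.}
\end{equation}

ii) Let $\CD_\pm$ be the space of Cauchy data at $t=0$ of the solutions
\[
e^{i\ell_\pm t}\big(f_\pm(x\mp t)+\tilde f(x\pm t)\big),\qquad
f_\pm,\tilde f\in\CD,
\]
of \eqref{free}. For such data $v$ we have
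$\|v\|_{\CE_\pm}^2=2\|f_\pm'\|^2+2\|\tilde f'\|^2$. The space $\CD_\pm$ is
dense in $\CE_\pm$, because $\p_x\CD$ is dense in $\CH$. Put $f_\mp=0$. For
large $t$ the cut-off removes the wave $\tilde f$, so that
$j_\pm U_\pm(t)v=j_\pm\vec v_f(t)$. By \eqref{cut} and Prop.~\ref{cook}, the
limit $W_\pm v$ exists and equals $Wf$. Furthermore
$E(W_\pm v)\le2N(f)\le2\|v\|_{\CE_\pm}^2$.

iii) Let first $\Psi=Wf$. By Prop.~\ref{cook} and \eqref{cut},
\[
U_\pm(-t)j_\pm U(t)Wf\to\vec v_f^{\,\pm}(0)\quad\text{in }\CE_\pm .
\]
The squared norm of the limit is at most $N(f)\le2E(Wf)$. The operators
$U_\pm(-t)j_\pm U(t)$ are uniformly bounded, so Prop.~\ref{dense} extends
both the convergence and the bound to all of $\CE$.

iv) By the above,
$(W_+\Omega_++W_-\Omega_-)Wf=W(f_+,0)+W(0,f_-)=Wf$. We conclude by
Prop.~\ref{dense}. \qed

\begin{remark}
The space $\CD_\pm$ consists of the data $(v,\dot v)\in\CD\times\CD$ such
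that $\int(\dot v-i\ell_\pm v)dx=0$ for all $\omega$. This condition appears
in the proof of \cite[Thm.~11.3]{GGH}, but not in its statement. It cannot be
dropped. If the integral is not zero, then by d'Alembert's formula
$e^{-i\ell_\pm t}v(t)$ tends on compact sets to a nonzero function of
$\omega$. On the other hand, Props.~\ref{cook} and \ref{dense} show that
$\loc{u(t)}\to0$ for every finite energy solution of $Lu=0$. So the limit in
ii) does not exist for such data.
\end{remark}

\subsection{Separable comparison dynamics}
The proof also covers comparison dynamics of the type used in
\cite[Thm.~11.2]{GGH}. Let $b_1,b_2$ be smooth positive functions on
$[r_-,r_+]$. Let $U_{\pm\infty}(t)$ be the evolution of
\begin{equation}\label{sepdyn}
(\p_t-i\ell_\pm)^2v-v''+\Delta_r(b_1P_0+b_2m^2)v=0,
\end{equation}
which is unitary on the corresponding homogeneous energy space
$\CE_{\pm\infty}$.

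\begin{corollary}
Under the hypotheses of Thm.~\ref{main}, the operators
$U(-t)j_\pm U_{\pm\infty}(t)$ and $U_{\pm\infty}(-t)j_\pm U(t)$ converge
strongly as $t\to\infty$, on $\CE_{\pm\infty}$ and on $\CE$ respectively.
\end{corollary}

\begin{proof}
The equation for $e^{-i\ell_\pm t}v$ has the forms \eqref{sep} and
\eqref{ham}, with $\beta=1$, $k=k_0=0$, $Q=P$, $\mu=b_1\Delta_r$ and
$V=V_0=\Delta_r(b_2m^2-b_1)$. It satisfies \eqref{P1}--\eqref{P4} with $a$
replaced by $0$ in the bounds. Props.~\ref{cook} and \ref{dense} therefore
apply to it, with no further smallness condition. Thus a dense set of
solutions of \eqref{sepdyn} is asymptotic to the waves
$e^{i\ell_\pm t}(f_+(x-t)+f_-(x+t))$, and each such wave occurs.

Exactly as in the proof of iii), both families converge on dense sets. They
are uniformly bounded, since \eqref{P2}--\eqref{P4} show that $j_\pm$ is
bounded from each of $\CE$, $\CE_{\pm\infty}$ to the other.
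\end{proof}

\end{document}
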